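# A short proof of subquadratic submodular function minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Chakrabarty, Lee, Sidford and Wong showed that an integer-valued submodular function bounded by $M$ can be minimized deterministically in time $O(nM^3\log n\cdot\mathrm{EO})$. They also showed that a submodular function with values in $[-1,1]$ can be minimized to expected additive error $\varepsilon$ in time $\tilde O(n^{5/3}\varepsilon^{-2}\,\mathrm{EO})$. Axelrod, Liu and Sidford improved the second bound to $\tilde O(n\varepsilon^{-2}\,\mathrm{EO})$. These proofs track how a subgradient changes along the trajectory of a descent method.

We show that no tracking is needed. After a short local search, an explicit formula writes the function as a difference of two nondecreasing functions of comparable range. Two binary searches then give an unbiased subgradient at any point. This yields one self-contained proof of both theorems, with running time $O(n\varepsilon^{-2}\log n\cdot\mathrm{EO})$ in the second.

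## 1. Introduction

Let $V=\{1,\dots,n\}$ with $n\ge2$. For a set function $h$ and $i\notin S$, write $h(i\mid S)=h(S\cup\{i\})-h(S)$. A function $f:2^V\to\mathbb R$ is *submodular* if
$$f(i\mid S)\ge f(i\mid S')\qquad\text{whenever } S\subseteq S' \text{ and } i\notin S'.$$
Let $f^*=\min_S f(S)$. For a vector $c$, write $c(S)=\sum_{i\in S}c_i$.

We use the model of [CLSW]. Given a linked list storing a permutation of $V$ and a position $k$, an oracle returns the value of $f$ on the first $k$ elements in time $\mathrm{EO}\ge1$. Arithmetic operations and uniform random draws have unit cost.

### Previous results

The table lists running times. Exact minimization assumes integer values in $[-M,M]$. Approximate minimization assumes real values in $[-1,1]$.

| Source | Exact, deterministic | Expected error $\varepsilon$ |
|---|---|---|
| Chakrabarty, Lee, Sidford, Wong [CLSW] | $O(nM^3\log n\cdot\mathrm{EO})$ | $O(n^{5/3}\varepsilon^{-2}\log^4n\cdot\mathrm{EO})$ |
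| Hamoudi, Rebentrost, Rosmanis, Santha [HRRS] | | $\tilde O(n^{3/2}\varepsilon^{-2}\,\mathrm{EO})$ |
| Axelrod, Liu, Sidford [ALS] | | $\tilde O(n\varepsilon^{-2}\,\mathrm{EO})$ |
| This paper | $O(nM^3\log n\cdot\mathrm{EO})$ | $O(n\varepsilon^{-2}\log n\cdot\mathrm{EO})$ |

When some minimizer has at most $s$ elements, [CLSW] obtain the bounds $O((n+sM^3)\log n\cdot\mathrm{EO})$ and $\tilde O((n+sn^{2/3})\varepsilon^{-2}\,\mathrm{EO})$. In that setting, [ALS] give a randomized exact algorithm with $\tilde O(sM^2)$ queries. For functions of unrestricted range, Ene and Nguyen [EN] recently gave a strongly polynomial algorithm with $O(n^2\log n)$ queries.

### The result

**Theorem.** Let $f$ be submodular. Suppose we are given $M>0$ with $|f|\le M$, and an integer $s\in[1,n]$ such that some minimizer has at most $s$ elements.

**(a)** For $0<\varepsilon\le1$, a randomized algorithm returns a set $S$ with $\mathbb E f(S)\le f^*+\varepsilon M$ in worst-case time $O((n+s\varepsilon^{-2}\log n)\,\mathrm{EO})$.

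**(b)** If $f$ is integer valued and $M$ is an integer, a deterministic algorithm returns a minimizer in time $O((n+sM^3\log n)\,\mathrm{EO})$.

The choice $s=n$ is always valid and gives both main theorems of [CLSW]. General $s$ gives their sparse versions. We do not treat the separate lower bound of [CLSW] for subgradient oracles, or the sublinear query bound of [ALS].

### What is new, and why it is simpler

All of the proofs in the table, including ours, use projected subgradient descent and binary search over prefixes of a sorted order. The relevant subgradient is the vector of increments of $f$ along that order. Binary search can sample from nonnegative increments. The difficulty is that increments of opposite signs cancel.

The earlier proofs avoid cancellation by sampling the *difference* between the subgradients at two iterates that differ in few coordinates. This requires four ingredients:

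1. A bound on the $\ell_1$ norm of subgradients, and a lemma on the signs of their differences.
2. A sampler that cuts two permutations into common intervals.
3. A schedule of earlier iterates to compare against: batches in [CLSW, HRRS], and dyadic time intervals in [ALS].
4. An analysis of the variance and amortized cost of that schedule.

Dependence between steps is delicate here: [HRRS] point out and repair a bias in the original estimator. The exact algorithm of [CLSW] also needs its own procedure for repairing a stored subgradient.

We replace all of this with formula (1) and the two short lemmas of Section 2. The resulting estimator is computed afresh from the current order, so there are no past iterates, restarts or amortization. It is the "fast one-shot random estimation" that [CLSW, §1.2] say they would have liked to have. The exact algorithm uses the same routine, trying every integer threshold instead of a random one.

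**Credit.** Lovász [L23] showed that a bounded submodular function is a difference of two bounded nondecreasing functions, using $S\mapsto\max_{T\subseteq S}f(T)$. Evaluating that function is a submodular maximization problem. The new point here is a decomposition of range $O(M)$ that can be evaluated with $O(1)$ queries. Its parts need not be submodular; see [BGILS] for obstructions to requiring this.

The behavior of $f$ above and below a local maximum is familiar from submodular maximization [FMV]. Descent with sparse steps found by binary search comes from [CLSW]. Lemma 4 is the standard analysis of subgradient descent [B] on the Lovász extension [L83], using Edmonds' greedy inequality [E]. We prove it in full. The only tool used without proof is a balanced search tree.

## 2. A difference of two nondecreasing functions

Assume from now on that $f(\emptyset)=0$. Subtracting $f(\emptyset)$ at most doubles $M$, which affects only the constants in the theorem.

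Fix a set $A\subseteq V$. Let
$$c_i=\max\{0,\ f(A\triangle\{i\})-f(A)\}$$
be the gain available from flipping element $i$. Thus $c=0$ exactly when $A$ is a local maximum. Define
$$\boxed{\,P(S)=f(S\cap A)+f(S\setminus A)-f(S\cup A)+f(A)+c(S)\,}\tag{1}$$
and put
$$N=P-f,\qquad W=5M+c(V).$$

**Lemma 1.** The functions $P$ and $N$ are nondecreasing, vanish on $\emptyset$, and are at most $W$.

*Proof.* For monotonicity, we show that $P(i\mid S)\ge0$ and $P(i\mid S)\ge f(i\mid S)$ whenever $i\notin S$.

If $i\in A$, then
$$P(i\mid S)=f(i\mid S\cap A)+c_i.$$
Since $S\cap A\subseteq A\setminus\{i\}$, this is at least $f(i\mid A\setminus\{i\})+c_i\ge0$. Since $S\cap A\subseteq S$, it is also at least $f(i\mid S)$.

If $i\notin A$, then
$$P(i\mid S)=f(i\mid S\setminus A)-f(i\mid S\cup A)+c_i.\tag{2}$$
This is nonnegative because $S\setminus A\subseteq S\cup A$. It is at least $f(i\mid S)$ because $f(i\mid S\setminus A)\ge f(i\mid S)$ and $f(i\mid S\cup A)\le f(i\mid A)\le c_i$.

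Finally, (1) gives $P(\emptyset)=0$ and $P\le4M+c(V)$. Hence $N(\emptyset)=0$ and $N\le W$. ∎

Local search finds a set $A$ for which $W$ is small.

**Lemma 2.** One can compute $A$ and its vector $c$ with either of the following guarantees.

**(a)** $\mathbb E\,c(V)\le M$, by a randomized algorithm in time $O(n\,\mathrm{EO})$.

**(b)** $c=0$, deterministically in time $O(nM\,\mathrm{EO})$, if $f$ and $M$ are integral.

*Proof.* (a) Start from $A_0=\emptyset$. To obtain $A_{t+1}$ from $A_t$, choose a uniformly random element and flip it if this increases $f$. Let $c^t$ be the gain vector of $A_t$. Given $A_t$, the expected increase of $f$ in this step is exactly $c^t(V)/n$. Therefore
$$\frac1n\sum_{t=0}^{n-1}\mathbb E\,c^t(V)=\mathbb E f(A_n)\le M.$$
Take $A=A_t$ for an independent uniform $t\in\{0,\dots,n-1\}$, and compute $c$ with $n$ more evaluations.

(b) Start from $\emptyset$ and make improving flips until none exists. Each increases $f$ by at least $1$, so there are at most $M$ of them. Each search for one takes at most $n$ evaluations.

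In both cases, keep the current set as a prefix of a doubly linked list. Making or undoing a flip moves one element to the front or back, in constant time. ∎

## 3. A subgradient from two binary searches

Fix an ordering $\pi(1),\dots,\pi(n)$ of $V$, with prefixes $S_k=\{\pi(1),\dots,\pi(k)\}$ for $0\le k\le n$. Its *greedy vector* $g$ is defined by
$$g_{\pi(k)}=f(S_k)-f(S_{k-1}).$$

For $H\in\{P,N\}$ and a threshold $\theta>0$, let $u_H(\theta)$ be the unit vector $e_{\pi(k)}$, where $k$ is the first index with $H(S_k)\ge\theta$. If there is no such index, let $u_H(\theta)=0$. Set
$$v(\theta)=u_P(\theta)-u_N(\theta).$$
This integer vector has at most two nonzero entries, and $\|v(\theta)\|_2^2\le2$.

**Lemma 3.** We have $g=\int_0^Wv(\theta)\,d\theta$. If $f$ and $M$ are integral, then $g=v(1)+\dots+v(W)$.

*Proof.* By Lemma 1, $u_H(\theta)=e_{\pi(k)}$ exactly when $\theta$ lies in the interval $(H(S_{k-1}),H(S_k)]\subseteq(0,W]$. So coordinate $\pi(k)$ of the integral equals
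$$\bigl(P(S_k)-P(S_{k-1})\bigr)-\bigl(N(S_k)-N(S_{k-1})\bigr)=g_{\pi(k)}.$$
In the integral case, $v$ is constant on each interval $(j-1,j]$ with $j$ a positive integer. ∎

Thus, for uniform $\theta\in(0,W]$, the vector $Wv(\theta)$ is an unbiased estimate of $g$. Since $P$ and $N$ are nondecreasing, two binary searches compute it with $O(\log n)$ evaluations of $f$.

**Implementation.** Our ordering will sort $V$ by decreasing labels $x_i$, with ties broken by index. Keep three doubly linked lists, each indexed by a balanced search tree:

- the ordering itself;
- the same ordering with the elements of $A$ moved to the front;
- the same ordering with the elements of $A$ moved to the back.

Let $a=|S_k\cap A|$. Then $S_k\cap A$ and $S_k\cup A$ are the prefixes of the second list of lengths $a$ and $|A|+k-a$. The set $S_k\setminus A$ is the prefix of the third list of length $k-a$.

In the first tree, store subtree sums of $1$, $\mathbf 1_A$ and $c$. A walk down from the root then maintains $k$, $a$ and $c(S_k)$ for the prefix ending at the current node, in constant time per node. Each binary search is one such walk, so $v(\theta)$ takes time $O(\log n\cdot\mathrm{EO})$.

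Changing a label is a deletion and an insertion in each tree and list. It takes $O(\log n)$ time and no oracle calls. For the initial labels $x=0$, the structures are built in $O(n)$ time.

## 4. The algorithm

Given an ordering, we compute a step $d$ in one of two modes.

- **Random mode.** Put $r=1$ and $d=v(\theta)$, for a fresh uniform $\theta\in(0,W]$.
- **Exact mode**, for integral $f$ and $M$. Put $r=W$ and $d=v(1)+\dots+v(W)=g$.

In either mode, $d$ is an integer vector with at most $2r$ nonzero entries. By Lemma 3 and the triangle inequality,
$$\mathbb E\,d=\frac rW\,g,\qquad \|d\|_2^2\le2r^2.\tag{3}$$

Let $q$ be a positive integer, and put $K=rq$ and $T=sq^2$.

> Start with $x^0=0\in\mathbb Z^n$. For $t=0,\dots,T-1$:
>
> 1. Order $V$ by decreasing $x^t$, and compute the step $d^t$ for this ordering.
> 2. Let $x^{t+1}$ be $x^t-d^t$ with each coordinate clipped to $[0,K]$.

By Section 3, one iteration takes time $O(r\log n\cdot\mathrm{EO})$. Define the level sets $L_{t,\ell}=\{i:x_i^t\ge\ell\}$.

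**Lemma 4.** For every fixed $A$, in either mode,
$$\frac1{TK}\sum_{t=0}^{T-1}\sum_{\ell=1}^K\bigl(\mathbb E f(L_{t,\ell})-f^*\bigr)\le\frac{3W}{2q}.$$

*Proof.* For any ordering and any set $S$, submodularity and telescoping give
$$g(S)=\sum_{k:\,\pi(k)\in S}f(\pi(k)\mid S_{k-1})\le\sum_{k:\,\pi(k)\in S}f(\pi(k)\mid S\cap S_{k-1})=f(S),$$
with equality if $S$ is a prefix.

Let $S^*$ be a minimizer with $|S^*|\le s$, and put $z=K\mathbf 1_{S^*}$. Let $g^t$ be the greedy vector at iteration $t$. We have $x^t=\sum_{\ell=1}^K\mathbf 1_{L_{t,\ell}}$, and each $L_{t,\ell}$ is a prefix of the ordering at that iteration. Hence
$$\langle g^t,x^t-z\rangle\ge\sum_{\ell=1}^K\bigl(f(L_{t,\ell})-f^*\bigr).\tag{4}$$

Since $z\in[0,K]^n$, clipping does not increase the distance to $z$. Thus
$$\|x^{t+1}-z\|_2^2\le\|x^t-z\|_2^2-2\langle d^t,x^t-z\rangle+2r^2.$$
Take expectations, using (3) conditionally on $x^t$, and then apply (4). Summing over $t$ gives
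$$\frac{2r}{W}\sum_{t,\ell}\bigl(\mathbb E f(L_{t,\ell})-f^*\bigr)\le\|z\|_2^2+2r^2T\le sK^2+2r^2T=3r^2T.$$
Divide by $2rTK/W$ and use $K=rq$. ∎

**Proof of Theorem (a).** Choose $A$ by Lemma 2(a), so that $\mathbb EW\le6M$. Use random mode with $q=\lceil9/\varepsilon\rceil$. Independently choose uniform $t\in\{0,\dots,T-1\}$ and $\ell\in\{1,\dots,K\}$. Run $t$ iterations and return $L_{t,\ell}$.

By Lemma 4, averaged over $A$, the expected error is at most
$$\frac{3\,\mathbb EW}{2q}\le\frac{9M}{q}\le\varepsilon M.$$
There are at most $T=O(s\varepsilon^{-2})$ iterations, each taking time $O(\log n\cdot\mathrm{EO})$. Preprocessing and output take time $O(n\,\mathrm{EO})$. ∎

**Proof of Theorem (b) for $s=n$.** Choose $A$ by Lemma 2(b), so that $W=5M$. Use exact mode with $q=2W$. By Lemma 4, the nonnegative integers $f(L_{t,\ell})-f^*$ have average at most $3/4$. One of them is therefore zero, so some prefix at some iteration is a minimizer.

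Along an ordering, $f(S_k)$ changes only where $g_{\pi(k)}\ne0$. By Lemma 3, each such position is found by one of that iteration's $2W$ searches. So every prefix value is attained either at $\emptyset$ or at a prefix found by a search.

Evaluate $f$ on these prefixes, and remember the iteration and length of the best one. Rerun the algorithm to that iteration and output the prefix.

There are $T=100sM^2$ iterations, each taking time $O(M\log n\cdot\mathrm{EO})$. Including preprocessing, the total time is
$$O\bigl((nM+sM^3\log n)\,\mathrm{EO}\bigr).\tag{5}$$
For $s=n$ this is $O(nM^3\log n\cdot\mathrm{EO})$. ∎

This completes the proof of both main theorems of [CLSW].

## 5. Part (b) for sparse minimizers

The argument for (5) is valid for every $s$. It remains to reduce the preprocessing term $nM$ to $n$.

The exact algorithm repeats $x\leftarrow\operatorname{clip}(x-g)$, with $K=50M^2$ and $T=100sM^2$. It uses $A$ only to find the nonzero entries of $g$ and their positions. Lemma 3, applied to a local maximum, shows that there are at most $10M$ such entries. We keep the iteration unchanged and find them using a cheaper set $A$.

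Start with $A=\emptyset$ and scan $V$ once, adding $i$ whenever $f(i\mid A)>0$. Each addition increases $f$ by at least $1$, so $|A|\le M$. By submodularity, every rejected element still has $f(i\mid A)\le0$ at the end, so $c_i=0$ for $i\notin A$. Computing $A$ and $c$ takes time $O(n\,\mathrm{EO})$.

Along any ordering, the increments of $P$ are nonnegative integers. By (2), those at elements outside $A$ telescope to
$$f(V\setminus A)-f(V)+f(A)\le3M.$$
So $P$ jumps at most $3M+|A|\le4M$ times. Since $f$ changes at most $10M$ times, $N=P-f$ jumps at most $14M$ times.

Find the jumps of each function in order, using one binary search per jump with threshold one more than the current value. Every nonzero entry of $g$ lies at one of these jumps and takes two further evaluations to compute. An iteration therefore still takes time $O(M\log n\cdot\mathrm{EO})$, which proves Theorem (b) for all $s$. ∎
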